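# Cover time distribution on complex networks: an exact criterion for the product law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cover time is the number of steps after which a random walker has seen all $N$ nodes of a network. Maier and Brockmann proposed that its distribution function is a product of exponential laws, one per node, whenever the relaxation time is much smaller than $N$. We give a necessary and sufficient condition for this product law to be asymptotically correct. The condition applies to all undirected networks with relaxation time $o(N/\log^3N)$, with no assumption on degrees or symmetry. It involves only mean first passage times and a one-dimensional Brownian bridge. The law holds precisely when the last unvisited nodes are asymptotically independent, and it can err only by overestimating the cover time. On networks of bounded degree it always holds if the relaxation time is $o(\log N/\log\log N)$, and this order is optimal.

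## I. Introduction

Random walks are the basic model of transport and search on networks. A search that has to find every node ends at the cover time, the largest of $N$ first passage times (FPTs). The statistics of a single FPT follow from linear algebra. Different FPTs are correlated, however, which makes their maximum much harder to describe.

Maier and Brockmann [1] proposed to ignore these correlations and to treat the FPTs as independent exponential variables. Their derivation is heuristic. They tested the resulting mean against simulations and expected the method to apply whenever the walk relaxes quickly. Related laws were proposed in [2, 3].

Rigorous results are of two kinds. On general networks, the Gaussian free field determines the mean cover time up to a constant factor [4], and to leading order if the cover time is concentrated [5]. These results do not resolve the fluctuations. Limit laws are known for particular families, such as tori of dimension at least three [6] and random regular graphs [7], and under restrictive sufficient conditions [8]. The closest result is due to Berestycki, Hermon and Teyssier [9]. On vertex-transitive graphs of bounded degree, they show that Gumbel fluctuations, independence of the unvisited nodes, and the condition $\mathrm{diam}^2=o(N/\log N)$ are equivalent. To our knowledge, no such characterization is known for the heterogeneous networks for which the method of [1] was designed.

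In the following, we give one. We state the criterion in Sec. II and evaluate it in Sec. III, where we find that the product law can hold although second moments diverge, and can fail although relaxation is very fast. The proof is given in the appendices.

Several ideas in the proof are borrowed:

- Replacing the walk by Poissonian excursions follows [6, 10], and the auxiliary root appears in [11].
- The monotone coupling is standard in Poisson approximation [12].
- Following the environment of one distinguished node is the spine method for branching processes and multiplicative chaos [13, 14].
- Harmonic averages of the free field are known to behave like Brownian motion [15], and the isomorphism theorem [16] was brought to cover times in [4].

## II. Theory

### A. Random walks and first passage times

We consider a connected, unweighted, undirected simple network with $N$ nodes and $E$ links. A simple discrete time random walk starts on a uniformly chosen node. Its equilibrium is $\pi_v=\deg(v)/2E$. Its relaxation time is $t_{\rm rlx}=1/(1-\mu_2)$, where $\mu_2$ is the second largest eigenvalue of the transition matrix. All limits refer to a sequence of networks with $N\to\infty$ and
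$$t_{\rm rlx}=o(N/\log^3N).\tag{1}$$

The mean first passage time (MFPT) from $u$ to $v$ is $\tau_{vu}$, and the global mean first passage time (GMFPT) of $v$ is
$$\tau_v=\frac1{N-1}\sum_{u\ne v}\tau_{vu}.$$
We order the nodes by increasing GMFPT, breaking ties arbitrarily, and write $u\prec v$ if $u$ comes first. The set of nodes that are unvisited at time $t$ is $U(t)$. The cover time $T$ is the first time at which this set is empty.

### B. Cover time

Put $\lambda_v=t/\tau_v$, $q_v=e^{-\lambda_v}$ and $q(S)=\sum_{v\in S}q_v$. The product law of [1] approximates $P(T\le t)$ by
$$F(t)=\prod_v(1-q_v).$$
We call $t=t_N$ a *window sequence* if $\varepsilon\le F(t)\le1-\varepsilon$ for some fixed $\varepsilon>0$. By monotonicity, the approximation holds uniformly in $t$ if and only if it holds along all window sequences.

For $u\prec v$, the overlap
$$\rho_{vu}=\max\{0,\,1-\tau_{vu}/\tau_v\}$$
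measures how much a start on $u$ shortens the search for $v$. We use it on two scales,
$$K_{vu}=\lambda_v\rho_{vu},\qquad J_{vu}=\lambda_u\rho_{vu}\ge K_{vu}.$$
Let $B_v$ be a standard Brownian bridge on $[0,\lambda_v]$. For a set $W$ of nodes and $v\in W$, define
$$Z_v=\sum_{u\in W,\ u\prec v}q_u\min(1,J_{vu})\exp\!\big[K_{vu}+\sqrt2\,B_v(K_{vu})\big],\tag{2}$$
and put
$$\mathcal E(t)=\min_W\Big[q(W^c)+\sum_{v\in W}q_v\,\mathbb E\min(1,Z_v)\Big].\tag{3}$$
The minimum allows us to discard nodes of negligible total weight.

**Theorem.** *Assume Eq. (1). Then $P(T\le t)\ge F(t)-o(1)$ uniformly in $t$. For every window sequence, the following are equivalent:*

*(i) $P(T\le t)-F(t)\to0$.*

*(ii) The total variation distance between $U(t)$ and the random set $U^*$, which contains each $v$ independently with probability $q_v$, tends to zero.*

*(iii) $\mathcal E(t)\to0$.*

For the mean, it follows that (App. B)
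$$\langle T\rangle\le(1+o(1))\int_0^\infty[1-F(t)]\,dt,\tag{4}$$
with asymptotic equality if (iii) holds for all window sequences.

The bridge matters only in borderline cases. Let $Z_v^\pm$ be the deterministic sum obtained from Eq. (2) by replacing $\sqrt2B_v(K)$ with $\pm\min(K,\lambda_v-K)^{3/5}$. By Lemma 1 below, condition (iii) with $Z_v^+$ in place of $Z_v$ is sufficient for the product law, and with $Z_v^-$ it is necessary.

### C. Cover time of networks with equal GMFPTs

If all GMFPTs equal $\tilde\tau$ and $t=\tilde\tau(\log N+x)$, then $q_v=e^{-x}/N$ and $F(t)\to\exp(-e^{-x})$. The theorem then characterizes the convergence of $T/\tilde\tau-\log N$ to the standard Gumbel law.

A node of overlap $\rho$ contributes $N^{\rho-1+o(1)}$ to Eq. (2). The borderline is therefore reached when a typical node has about $N^{1-\rho}$ partners of overlap $\rho$. A second moment argument stops much earlier. In the excursion model of App. B, two such nodes are both unvisited with probability $N^{-2/(1+\rho)+o(1)}$. The expected number of unvisited pairs thus diverges beyond $N^{(1-\rho)/(1+\rho)}$ partners.

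## III. Results

We first evaluate the criterion on a hierarchical network. Join a center to $n$ hubs and attach $m$ leaves to every hub, where $N^c\le m\le N^{1-c}$ for some $c>0$. For any function $f$ that vanishes at the center,
$$\sum_x\deg(x)f(x)^2\le(3m+1)\sum_{\text{links }xy}(f(x)-f(y))^2.$$
Hence $t_{\rm rlx}\le3m+1$, and Eq. (1) holds.

By symmetry and the commute time identity, the MFPT between two leaves is $2E$ if they share a hub and $4E$ otherwise. No MFPT exceeds $4E$, and those to inner nodes are at most $2E+1$. Leaves therefore have $\tau_v=4E(1-O(N^{-c}))$. In a window they have $\lambda_v=\log N+O(1)$, and the inner nodes have negligible weight.

The overlap is $1/2-O(N^{-c})$ for leaves on the same hub and zero for other pairs of leaves. If $W$ consists of leaves and $v$ has $m_v$ earlier siblings in $W$, then
$$\log Z_v=\log(m_v/\sqrt N)+\xi\sqrt{(\tfrac12+o(1))\log N}+O(1),$$
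with $\xi$ standard normal. We have $m_v\le m$. If $q(W^c)\to0$, we also have $m_v\ge m/3$ for a positive fraction of the leaves. The product law therefore holds if and only if
$$\frac{\log(\sqrt N/m)}{\sqrt{\log N}}\to+\infty.\tag{5}$$
The second moment of Sec. II C already diverges for $m\gg N^{1/3}$.

Next, we ask how fast relaxation has to be to guarantee the product law on its own.

**Corollary.** *We have $\sup_t|P(T\le t)-F(t)|\to0$ in each of the following cases:*

*(a) the mean degree is bounded and $t_{\rm rlx}=O(\sqrt{\log N})$;*

*(b) all degrees are bounded and $t_{\rm rlx}=o(\log N/\log\log N)$.*

*There are networks of maximum degree four with $t_{\rm rlx}=O(\log N/\log\log N)$ on which the product law fails along every window sequence.*

The proof is in App. F. The condition $t_{\rm rlx}\ll N$ proposed in [1] is thus far from sufficient for the distribution.

## IV. Conclusions

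On quickly equilibrating networks, the MFPT matrix decides whether the cover time follows the product law. Agreement of the two distribution functions along a single window sequence already forces the whole unvisited set to be asymptotically independent along that sequence. Failure is caused by groups of nodes that tend to be missed together, and Eq. (3) determines how large such groups may be.

The result is asymptotic, and it does not supply a replacement for $F$ when the criterion fails. It also leaves out networks that violate Eq. (1), of which the vertex-transitive ones of bounded degree are treated in [9]. Directed networks remain open, because our proof relies on reversibility.

## Appendix A: Estimates for the bridge

In all appendices, $t$ is a window sequence and $c,C$ denote positive constants. With $\Lambda=\sum_vq_v$, the window condition gives $\varepsilon\le\Lambda\le\log(1/\varepsilon)$ and $\lambda_v\ge\varepsilon$.

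For a bridge $B$ on $[0,\lambda]$, write
$$\ell(x)=x+\sqrt2B(x),\qquad M(x)=\min(x,\lambda-x).$$
We write $M_v$ when $\lambda=\lambda_v$ needs to be specified. For a decreasing summable function $\phi$, the sum of $\phi(M(n))$ over integers $n\in[0,\lambda]$ is bounded uniformly in $\lambda$, and its tails are uniformly small.

**Lemma 1.** *There is a random variable $\Theta\ge0$, tight uniformly in $\lambda$, such that for all $x,y\in[0,\lambda]$,*
$$|\ell(x)-x|\le\Theta+\tfrac12M(x)^{3/5},\tag{A1}$$
$$\ell(x)-\ell(y)\le\Theta+\min\{M(x),M(y)\}^{1/3}\quad\text{if }x\le y+2.\tag{A2}$$

*Proof.* Divide $[0,\lambda]$ into unit cells. On cell $i$, the supremum of $|B|$ has a Gaussian tail with variance $O(1+M(i))$. A union bound gives Eq. (A1).

For $x$ in cell $i$ and $y$ in cell $i+d$, with $d\ge-3$, the increment $\ell(x)-\ell(y)$ has mean at most $1-d$. The supremum of its random part has a Gaussian tail with variance $O(1+|d|)$. The increment thus exceeds $w\ge0$ somewhere on these cells with probability at most $Ce^{-c(w+d)}$. Summing over $d$ and $i$ gives Eq. (A2). ∎

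We say that nonnegative variables $X_v$ *vanish* if $\sum_{v\in W}q_v\mathbb E\min(1,X_v)\to0$. Multiplication by uniformly tight factors preserves this property. Let $Z_v(a)$ be the sum (2) with an additional factor $\exp[aM(K_{vu})^{1/3}]$ in each term.

**Lemma 2.** *If $Z_v(a)$ vanishes for one real $a$, it vanishes for every $a$. This property is unchanged if all $\lambda_v$, $K_{vu}$, $J_{vu}$ are changed uniformly by $o(1)$, keeping the order and $0\le K_{vu}\le\min(J_{vu},\lambda_v)$.*

*Proof.* The function $\psi=\min(M,M^{1/3})$ is zero at both ends of the interval. It satisfies $|\psi-M^{1/3}|\le1$ and $\int\psi'^2\le3$. By the Cameron–Martin formula and the Cauchy–Schwarz inequality,
$$P(B+a\psi\in A)\le C_a\,P(B\in A)^{1/2}$$
for every event $A$. This gives the first claim.

For the second, mark the changed quantities by primes and obtain their bridge from $B$ by Brownian scaling. Lemma 1 gives $\ell'(K')\le\ell(K)+2\Theta+1+M(K)^{1/3}$. Moreover,
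$$\min(1,J')\le\min(1,J)+o(1)\,\mathbf 1_{K\le1}.$$
Hence $Z'_v\le Ce^{C\Theta}[Z_v(1)+o(1)]$. The argument is symmetric in the two sets of parameters. ∎

## Appendix B: Continuous time and Poisson approximation

An *excursion model* is a finite connected network with conductances $c_{xy}$, a root $\partial$, and a set of leaves called targets. We run the process with generator
$$\Delta f(x)=\sum_yc_{xy}(f(y)-f(x))$$
from $\partial$ until it has spent time $t$ at $\partial$. Its excursions from $\partial$ form a Poisson process. Let $L_x$ be the time spent at $x$, let $U$ be the set of unvisited targets, and let $G$ be the Green function with killing at $\partial$. The parameters of the model are
$$b_v=G(v,v),\quad\lambda_v=\frac t{b_v},\quad K_{vu}=\frac{tG(u,v)}{b_v^2},\quad J_{vu}=\frac{tG(u,v)}{b_ub_v}.\tag{B1}$$

Call a node of the original network *relevant* if $\tau_v\ge t/(3\log N)$. The other nodes have total weight at most $N^{-2}$.

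**Lemma 3.** *There is an excursion model with one target for each relevant node, with the following properties. The $b_v$ are proportional to the $\tau_v$. The quantities $\lambda,K,J$ of Eq. (B1) differ uniformly by $o(1)$ from those of Sec. II. There is a coupling in which $P(U=U(t))\to1$.*

*Proof. Passage times.* The walk with unit jump rate in continuous time has the same MFPTs and the same mean cover time as the discrete walk. Let $p_{t'}$ be its transition function and $\bar\tau_v=\sum_u\pi_u\tau_{vu}$. We use the standard identity [17]
$$\Gamma(u,v):=\int_0^\infty\Big(\frac{p_{t'}(u,v)}{\pi_v}-1\Big)dt'=\bar\tau_v-\tau_{vu}.$$
The spectral decomposition, together with $\pi_v\le1/2$, gives
$$\frac1{4\pi_v}\le\bar\tau_v\le\frac{t_{\rm rlx}}{\pi_v},\qquad\sum_u\pi_u\Gamma(u,v)^2\le t_{\rm rlx}\bar\tau_v.\tag{B2}$$
It also gives $|p_{t'}(u,v)/\pi_v-1|\le N^2e^{-t'/t_{\rm rlx}}$. This is at most $N^{-8}$ after the time $t_m=10\,t_{\rm rlx}\log N=o(N/\log^2N)$.

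The law of the uniformly started walk has density at most $4\bar\tau_{\max}/N$ with respect to $\pi$ at all times. Averaging $\Gamma(u,v)$ over $u$ therefore gives
$$|\tau_v-\bar\tau_v|=O(t_m\bar\tau_{\max}/N)=o(t/\log^2N),\tag{B3}$$
where we used $\tau_{\max}\le t/\varepsilon$. At least half of the nodes have $\bar\tau_v\ge N/8$, so $\Lambda=O(1)$ forces $t\ge cN\log N$. We also have $t\le\tau_{\max}\log(N/\varepsilon)\le N^4$ for large $N$.

Let $T_v$ be the FPT to $v$. Aldous and Brown [18] showed that there is a number $\alpha_v$ with
$$(1-t_{\rm rlx}/\alpha_v)e^{-t'/\alpha_v}\le P_\pi(T_v>t')\le e^{-t'/\alpha_v}\qquad(t'\ge0).\tag{B4}$$
Integration gives $\bar\tau_v\le\alpha_v\le\bar\tau_v+t_{\rm rlx}$. For relevant $v$, the density bound now yields $P(T_v\le t_m)=O(t_m\log N/N)=o(1)$. By the Markov property, up to factors $1\pm N^{-8}$ in each term,
$$P_\pi(T_v>t'-t_m)-P(T_v\le t_m)P_\pi(T_v>t'-2t_m)\le P(T_v>t')\le P_\pi(T_v>t'-t_m).$$
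For $t'=t(1+o(1/\log N))$ we obtain $P(T_v>t')=(1+o(1))q_v$ for relevant nodes, and $P(T_v>t')\le2N^{-2}$ for the others. The mean number of unvisited nodes at any such time is therefore $\Lambda+o(1)$.

*Segments.* Choose $s$ with $t_m\log N\ll s\ll t/\log^2N$, which is possible by Eq. (1). Independently of the walk, mark a Poisson$(t/s)$ number of consecutive time segments. Each has an exponential length of mean $s$ and is preceded by a gap of length $t_m$.

The total duration $D$ has mean $t(1+t_m/s)$ and variance $O(ts)$. Hence there are times $t_\pm=t(1\pm o(1/\log N))$ that, with probability $1-o(1)$, enclose both $D$ and the time of jump number $\lfloor t\rfloor$.

The unvisited sets at $t_-$ and $t_+$ are nested, and their mean sizes differ by $o(1)$. They therefore coincide with probability $1-o(1)$. Since $D$ is independent of the walk, the unvisited set at time $D$ has mean size at least $\Lambda-o(1)$.

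With probability $1-O(N^{-4})$, the segments can be coupled to independent stationary ones. Up to a time change, these are the excursions of the network with conductance $1/2E$ on each link and conductance $\pi_x/s$ from each node $x$ to a new root. Its Green function is $G(x,y)=\int_0^\infty e^{-t'/s}p_{t'}(x,y)\pi_y^{-1}dt'$. The spectral decomposition gives
$$|G(x,y)-\Gamma(x,y)|\le s+\frac{t_{\rm rlx}}s\sqrt{\bar\tau_x\bar\tau_y}.\tag{B5}$$
The excursions miss $v$ with probability $e^{-t/G(v,v)}$, so the set missed by the segments has mean size $\Lambda+o(1)$. It contains the unvisited set at time $D$. These two sets thus coincide with each other, and with $U(t)$, with probability $1-o(1)$.

*Targets.* Relevant nodes have $G(v,v)=\tau_v(1+o(1/\log N))$. For a suitable common $\delta=o(1/\log N)$, attach to each of them a leaf by a link of resistance $(1+\delta)\tau_v-G(v,v)>0$. These leaves are the targets. They have $b_v=(1+\delta)\tau_v$, and the off-diagonal values of $G$ are unchanged.

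Equations (B3) and (B5), with $G\ge0$, give the claim about the parameters. A target is unvisited whenever its neighbor is, and the two mean counts again differ by $o(1)$. This completes the coupling. ∎

By Lemmas 2 and 3, it suffices to prove the theorem for the excursion model. In Apps. C–E, all symbols refer to that model.

To obtain Eq. (4), choose $t_0$ with $F(t_0)=1/2$. For $x\ge4$, Eqs. (B3) and (B4) bound the probability that the continuous time walk has not covered the network at time $xt_0$ by
$$2\sum_v\max(q_v,N^{-2})^{x/2}\le C\,2^{-x/2}.$$
The same bound holds for $1-F(xt_0)$. The coupling above also applies to the continuous time walk, so the theorem can be integrated over $t$. The integral in Eq. (4) is at least $t_0/2$, which turns the error $o(t_0)$ into a relative error.

## Appendix C: The product law and independence

*Capacities.* For a nonempty set $Q$ of targets, let $g_Q$ be the effective resistance between $Q$ and $\partial$. Then $P(Q\subset U)=e^{-t/g_Q}$. The normalized equilibrium measure $h$ of $Q$ is a probability measure on $Q$ with
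$$\sum_ah_aG(a,x)\le g_Q\ \text{ for all }x,\quad\text{with equality on }Q.\tag{C1}$$
In particular, $g_Q\ge g$ whenever $G(x,\cdot)\ge g$ on $Q$ for some $x$.

With $g=G(u,v)$, the number of excursions that visit both $u$ and $v$ is Poisson with mean
$$\frac t{b_u}+\frac t{b_v}-\frac t{g_{\{u,v\}}}=J_{vu}\frac{2b_ub_v-g(b_u+b_v)}{b_ub_v-g^2}\in[J_{vu},2J_{vu}].\tag{C2}$$

*Gaussian fields.* Let $\eta$ be a centered Gaussian field with covariance $G/2$, independent of $L$. The isomorphism theorem [16] states that, as fields,
$$L+\eta^2\overset d=(\sqrt t+\eta)^2.\tag{C3}$$

Let $P^v=P(\,\cdot\mid v\in U)$. This is the law obtained by deleting all excursions that visit $v$. Put
$$f_v=1-G(\cdot,v)/b_v,\qquad G^v(x,y)=G(x,y)-G(x,v)G(v,y)/b_v\ge0.$$
The remaining excursions are those of the network with conductances $c_{xy}f_v(x)f_v(y)$. That network has local times $L/f_v^2$ and Green function $G^v(x,y)/[f_v(x)f_v(y)]$. Applying Eq. (C3) to it gives, under $P^v$, a coupling with
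$$L+\zeta'^2=(\sqrt tf_v+\zeta)^2,\tag{C4}$$
where each of $\zeta,\zeta'$ is centered Gaussian with covariance $G^v/2$. If $b_a,b_v\le b$, then
$$\mathbb E\zeta_a^2\le\tfrac12\big(b-G(a,v)^2/b\big)\le b-G(a,v).\tag{C5}$$

*Independence.* Let $U^v\supset U$ be the unvisited set after the deletion. For a set $S$ of targets, put $S_v=\{u\in S:u\prec v\}$. Let $d_v(S)$ be the probability that $U^v$ and $U$ differ on $S_v$.

Reveal the indicators of $U\cap S$ in order. By Bayes' rule, the conditional probability of $v\in U$ differs from $q_v$ by at most $2q_vd_v(S)$ in mean. Hence
$$d_{\rm TV}(U\cap S,U^*\cap S)\le2\sum_{v\in S}q_vd_v(S).\tag{C6}$$
Bayes' rule also gives
$$R(S):=\frac{P(U\cap S=\emptyset)}{\prod_{v\in S}(1-q_v)}=\prod_{v\in S}\Big[1+\frac{q_v}{1-q_v}P(U^v\cap S_v\ne\emptyset\mid U\cap S_v=\emptyset)\Big].\tag{C7}$$
Thus $R(S)\ge1$, which proves the first claim of the theorem.

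Clearly (ii) implies (i). Conversely, assume (i), so that $R(V)\to1$ for the set $V$ of all targets. By Harris' inequality, increasing events of a Poisson process are positively correlated. Hence $R(V)\ge R(S)R(V\setminus S)\ge R(S)$.

Average Eq. (C7) over a uniformly random subset $S$. Suppose that $U^v$ and $U$ differ at some $u\prec v$. Then $S$ contains $u$ and $v$ and avoids $U\cap V_v$ with probability at least $2^{-|U|-2}$. Since $P(|U|>n)\le\Lambda/n$, we obtain for every $n$
$$R(V)-1\ge2^{-n-2}\Big(\sum_vq_vd_v(V)-\Lambda^2/n\Big).$$
Consequently,
$$\sum_vq_vd_v(V)\to0,\tag{C8}$$
and Eq. (C6) gives (ii).

## Appendix D: Sufficiency of the criterion

Fix a target $v$ and write $b=b_v$, $\lambda=\lambda_v$. For a set $A$ of targets preceding $v$, let $h$ be the distribution of the first point of $A\cup\{\partial\}$ reached from $v$. Put
$$\kappa_A=\sum_{a\in A}h_aK_{va},\qquad S_A=2\lambda\sum_{a\in A}h_a\big(1-\sqrt{L_a/t}\big)-\kappa_A.$$

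**Lemma 4.** *For every $u\in A$, $\ \mathbb E^v[\mathbf 1_{u\in U}\,e^{-S_A}]\le q_u$.*

*Proof.* Let $\varphi(\partial)=1$, $\varphi(u)=\varphi(v)=0$, and $-\Delta\varphi=h/b$ on all other nodes. On those nodes $\varphi>0$, because $u$ and $v$ are leaves. Put
$$H=\sum_{a\in A\setminus\{u\}}\frac{h_aL_a}{b\,\varphi(a)},\qquad m=\sum_{a\in A\cup\{\partial\}}h_a\varphi(a).$$
Along one excursion, multiply the current value of $\varphi$ by the exponential of the accumulated contribution to $H$. This product is a nonnegative local martingale until $\{u,v,\partial\}$ is hit. Optional stopping and the exponential formula for Poisson processes give
$$\mathbb E[\mathbf 1_{u,v\in U}e^H]\le\exp\Big[-t\sum_xc_{\partial x}(1-\varphi(x))\Big]=\exp[-t\mathcal D(\varphi)+\lambda(m-h_\partial)],$$
where $\mathcal D(\varphi)=-\sum_x\varphi(x)\Delta\varphi(x)$ is the Dirichlet energy.

We have $L_a/\varphi(a)\ge2\sqrt{tL_a}-t\varphi(a)$, and $L_u=0$ on the event in question. With $y=h_\partial+\sum_{a\in A}h_a\sqrt{L_a/t}$, it follows that
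$$\mathbb E[\mathbf 1_{u,v\in U}e^{2\lambda y}]\le\exp[-t\mathcal D(\varphi)+2\lambda m].$$

Split $\varphi$ into the harmonic extension of its values on $A\cup\{\partial\}$ and a remainder. The two parts are orthogonal for $\mathcal D$. The first equals $1$ at $\partial$ and $0$ at $u$, so its energy is at least $1/b_u$. The second is zero on $A\cup\{\partial\}$ and equals $-m$ at $v$. Its energy is at least $m^2/r$, where $r=b(1-\kappa_A/\lambda)$ is the resistance between $v$ and $A\cup\{\partial\}$.

Since $2\lambda m-tm^2/r\le\lambda^2r/t=\lambda-\kappa_A$, the last expectation is at most $q_ue^{\lambda-\kappa_A}$. Dividing by $q_v=e^{-\lambda}$ and using $S_A=2\lambda(1-y)-\kappa_A$ proves the lemma. ∎

Now assume (iii), and let $W$ attain the minimum in Eq. (3). For $v\in W$ and $1\le n\le\lfloor\lambda\rfloor+1$, apply these definitions to
$$A_n=\{u\in W:u\prec v,\ K_{vu}<n\}.$$
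This gives $h^n$, $S_n$ and a nondecreasing sequence $\kappa_n\le\min(n,\lambda)$. Put $A_0=\emptyset$.

With $w=\sqrt tf_v(a)$, Eq. (C4) implies
$$\sqrt{L_a}\ge w+\zeta_a-2(\zeta_a^2+\zeta_a'^2)/w.$$
Indeed, if $|w+\zeta_a|\ge w/2$, this follows from $\sqrt{1-x}\ge1-x$. Otherwise the right side is negative. Hence
$$S_n\le\kappa_n+X_n+R_n,\qquad X_n=-\frac{2\sqrt t}b\sum_{a\in A_n}h^n_a\zeta_a.$$
By Eq. (C5), $\mathbb E\zeta_a^2\le bf_v(a)$. Minkowski's inequality therefore gives $\|R_n\|_4\le C$.

For $n\le n'$ and $a\in A_n$, the strong Markov property gives $\sum_{a'}h^{n'}_{a'}G(a',a)=G(v,a)$. Thus
$$\operatorname{Cov}(X_n,X_{n'})=2\kappa_n(1-\kappa_{n'}/\lambda),$$
and we may take $X_n=\sqrt2B_v(\kappa_n)$.

Put $M_n=M(n-1)$ and
$$\sigma_n=\sum_{u\in A_n\setminus A_{n-1}}q_u\min(1,J_{vu}).$$
By the fourth moment bound, $\Theta'=\sup_n(R_n-M_n^{1/3})_+$ is tight. For $u\in A_n\setminus A_{n-1}$ we have $\kappa_n\le K_{vu}+1$, so Eq. (A2) yields
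$$\sum_n(1+M_n)^2\sigma_ne^{S_n}\le Ce^{\Theta+\Theta'}Z_v(3).$$
The right side vanishes by Lemma 2.

Fix $\delta>0$, and let $\mathcal G_v$ be the event that the left side is at most $\delta$. This event does not depend on the excursions that visit $v$. For $u\in A_n\setminus A_{n-1}$, Lemma 4 and Eq. (C2) give
$$P(\mathcal G_v,\ u\in U^v\setminus U)\le\frac{2\delta\,q_u\min(1,J_{vu})}{(1+M_n)^2\sigma_n}.$$
Summing over $u$ and $n$ gives $d_v(W)\le P(\mathcal G_v^c)+C\delta$. Since $\sum_{v\in W}q_vP(\mathcal G_v^c)\to0$ for every $\delta$, Eq. (C6) and $q(W^c)\to0$ prove (ii).

## Appendix E: Necessity of the criterion

Assume (ii), and hence Eq. (C8). The sets $U$ and $U^*$ have the same mean size, and $|U^*|$ has a bounded second moment. By (ii), $|U|$ is therefore uniformly integrable.

We first control small overlaps and remove clusters that are clearly too heavy. We then show that a large $Z_v$ would make a rare event likely under $P^v$, which uniform integrability forbids.

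### 1. Small overlaps

By Eq. (C2),
$$d_v(V)\ge\sum_{u\prec v}P(U^v\cap V_v=\{u\})(1-e^{-J_{vu}}).$$
Replacing $U^v$ by $U^*$ changes the right side by at most $d_v(V)+o(1)$. Also $P(U^*\cap V_v=\{u\})\ge cq_u$. Equation (C8) therefore gives $\sum_v\sum_{u\prec v}q_uq_v\min(1,J_{vu})\to0$. After discarding targets of total weight $o(1)$, every remaining $v$ satisfies
$$\sum_{u\prec v}q_u\min(1,J_{vu})\le\delta'_N,\qquad\delta'_N\to0.\tag{E1}$$

### 2. A test for a set of targets

For a nonempty set $Q$, put
$$b_Q=\max_{x\in Q}b_x,\quad k_Q=\frac{tg_Q}{b_Q^2},\quad j_Q=\frac t{b_Q}-k_Q,\quad M_Q=\min(k_Q,j_Q).$$

**Lemma 5.** *Let $b\ge b_Q$, let $r>0$ satisfy $b-g_Q\le r\le b$, and let $h$ be as in Eq. (C1). For $z>0$, the statistic $Y=\sum_ah_a\sqrt{L_a+3r}$ obeys*
$$P\big(Y\le\sqrt t-z\sqrt{g_Q}\big)\le2\sqrt{b/r}\;e^{-z^2}/z.$$

*Proof.* The variable $\bar\eta=\sum_ah_a\eta_a$ has variance $g_Q/2$. By Eq. (C1), the differences $\eta_a-\bar\eta$ for $a\in Q$ are independent of $\bar\eta$ and have variance at most $r/2$. The event $|\bar\eta|\le\sqrt r$ has probability at least $0.4\sqrt{r/b}$. Given this event, $\mathbb E\eta_a^2\le3r/2$.

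Condition on $L$ and put $w_a=\sqrt{L_a+3r}$. By Markov's inequality, $\sum_ah_a(\eta_a^2-3r)/w_a\le0$ with probability at least $0.2\sqrt{r/b}$. In that case, concavity of the square root gives $\sum_ah_a\sqrt{L_a+\eta_a^2}\le Y$. On the other hand, Eq. (C3) gives
$$P\Big(\sum_ah_a\sqrt{L_a+\eta_a^2}\le\sqrt t-z\sqrt{g_Q}\Big)\le P(\bar\eta\le-z\sqrt{g_Q})\le\frac{e^{-z^2}}{2\sqrt\pi z}.$$
Dividing by $0.2\sqrt{r/b}$ proves the lemma. ∎

### 3. Removing heavy clusters

Fix $\delta\in(0,1)$. We choose $M_0$ large in terms of $\delta$, and then an integer $k_0\ge\max(M_0,1/\delta)$ large in terms of $M_0$. Call $Q$ *heavy* if $|Q|\ge2$, $k_Q\ge k_0$ and
$$q(Q)>\delta\exp(-k_Q+M_Q^{3/5}).$$
We claim that heavy sets satisfy
$$P(U\cap Q\ne\emptyset)\le(1-c_0)q(Q),\qquad c_0=\tfrac12e^{-2M_0}.\tag{E2}$$
In the proof we drop the index $Q$ and put $\rho=g/b$, $r=b-g$.

Suppose first that $j<M_0$. Then $\rho\ge1/2$, and
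$$P(Q\subset U)=e^{-t/b-j/\rho}\ge e^{-2M_0}\max_{u\in Q}q_u.$$
Since $q(Q)-P(U\cap Q\ne\emptyset)\ge(|Q|-1)P(Q\subset U)$, Eq. (E2) follows.

Otherwise $M\ge M_0$. For $u\in Q$, Eq. (C4) gives, under $P^u$,
$$Y\le\tilde Y=\sum_ah_a\sqrt{(\sqrt tf_u(a)+\zeta_a)^2+3r}.$$
Put $x_a=1-G(a,u)/b$. Then $f_u(a)\le x_a\le1$, $\mathbb E\zeta_a^2\le bx_a$ and $\sum_ah_ax_a=1-\rho$. Jensen's inequality, followed by convexity of $\sqrt{tx^2+3r}$ on $[0,1]$, gives
$$\mathbb E\tilde Y\le\frac b{2\sqrt t}+\sum_ah_a\sqrt{tx_a^2+3r}\le(1-\rho)\sqrt t+\frac{2b}{\sqrt t}+\sqrt{3\rho r}.$$
Since $|\partial\tilde Y/\partial\zeta_a|\le h_a$ and $G^u\ge0$, the Gaussian Poincaré inequality gives
$$\operatorname{Var}\tilde Y\le\tfrac12\sum_{a,a'}h_ah_{a'}G^u(a,a')\le\rho r/2.$$
Take $z=\sqrt k-5\sqrt{M/k}$. By Chebyshev's inequality, $Y\le\sqrt t-z\sqrt g$ with $P^u$-probability at least $7/8$. Here we used $t\rho r/b^2=kr/b\in[M/2,M]$. Lemma 5 now yields
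$$P(U\cap Q\ne\emptyset)\le q(Q)/8+Ce^{-k+10\sqrt M}\le q(Q)/2$$
for large $M_0$. This proves Eq. (E2).

Successively remove heavy sets that are minimal under inclusion, until none is left. Deleting the first element of such a set leaves a singleton or a set that is not heavy, and does not decrease $k_Q$. Each removed set therefore has weight at most $2e^{-k_0/2}\le c_0$. So $U^*$ meets it with probability at least $(1-c_0/2)q(Q)$.

By (ii) and uniform integrability, $U$ and $U^*$ meet the same mean number of removed sets, up to $o(1)$. Comparing with Eq. (E2) shows that the total removed weight tends to zero.

Finally, let $\delta=\delta_N\to0$ so slowly that this remains true and that $k_N=k_0(\delta_N)$ satisfies $\delta'_Ne^{2k_N}\to0$. The remaining set $W$ has $q(W^c)\to0$. Every nonempty $Q\subset W$ with $k_Q\ge k_N$ satisfies
$$q(Q)\le\exp(-k_Q+M_Q^{3/5}),\tag{E3}$$
with an additional factor $\delta_N$ if $|Q|\ge2$. We show that $Z_v(-5)$ vanishes for this $W$. By Lemma 2, this proves (iii).

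### 4. Critical levels

For $v\in W$ and an integer $k\ge k_N$, consider the set
$$\mathcal B=\{u\in W:u\prec v,\ K_{vu}\ge k\},$$
if it is nonempty. Write $m_v(k)=q(\mathcal B)$, $M=M_v(k)$ and $g=kb_v^2/t$.

Apply Eq. (E3), with its factor $\delta_N$, to a pair $Q=\{u,v\}$ with $u\in\mathcal B$. Since $q(Q)\ge e^{-\lambda_v}$, we find $\lambda_v-k\ge j_Q\to\infty$. Hence $M\ge M_*$ for some $M_*=M_*(N)\to\infty$, uniformly in $v$ and $k$.

Every nonempty $Q\subset\mathcal B$ has $g_Q\ge g$ and $b_Q\le b_v$. Thus $k_Q\ge k$ and $j_Q/k_Q\le(\lambda_v-k)/k$, which gives $M_Q\le M+k_Q-k$. By Eq. (E3),
$$q(Q)\le C\exp\big[-k+M^{3/5}-(k_Q-k)/2\big].\tag{E4}$$

Call the level $k$ *critical* for $v$ if $m_v(k)\ge\exp(-k-M^{3/5})$. For a critical level, let
$$\mathcal B'=\{u\in\mathcal B:tg/b_u^2<k+5M^{3/5}\}.$$
Equation (E4), applied to $\mathcal B\setminus\mathcal B'$, gives $q(\mathcal B')\ge m_v(k)/2$. To each $u\in\mathcal B'$ assign the triple $(u,n,\beta)$ with
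$$n=\lfloor tg/b_u^2\rfloor,\qquad\beta=\lceil-\log m_v(k)\rceil.$$
We have $k\le n\le k+5M^{3/5}$ and $1\le b_v/b_u\le1+5M^{3/5}/(2k)$. Together with Eq. (E4), this gives
$$M_u(n)=(1+o(1))M,\qquad|\beta-n|\le7M_u(n)^{3/5}.\tag{E5}$$

### 5. Selecting tests

Consider all triples $(u,n,\beta)$ with $u\in W$ and integers $n\ge k_N$ and $\beta$, such that $\hat M:=M_u(n)\ge M_*/2$ and $|\beta-n|\le7\hat M^{3/5}$. For each of them, put
$$j=\lambda_u-n,\qquad r=jb_u^2/t,\qquad Q=\{x\in W:b_x\le b_u+r/4,\ G(u,x)\ge b_u-r\}.$$
Then $u\in Q$ and $g_Q\ge b_u-r$.

Define $Y$ as in Lemma 5, with $b_u+r/4$ and $5r/4$ in place of $b$ and $r$. The triple *fires* if $Y\le\sqrt t-z\sqrt{g_Q}$, where $z^2=\beta+\hat M^{1/3}$. Since $z^2\ge n/2$ and $nr/b_u\ge\hat M/2$, it fires with probability at most $2\exp(-\beta-\hat M^{1/3})$.

For $a\in Q$, let
$$Q_a=\{x\in Q:G(a,x)\ge b_u-r/4\}.$$
If this set is nonempty, then $b_u-r/4\le g_{Q_a}\le b_{Q_a}\le b_u+r/4$. This gives $k_{Q_a}\ge n+j/4$ and $j_{Q_a}\le j$.

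Call $x\in Q$ *exceptional* for the triple if $h\{a:x\in Q_a\}>1/j$. By Eq. (E3) and Markov's inequality, the exceptional targets have total weight at most
$$j\exp(-n-j/4+j^{3/5})\le e^{-n-\hat M/5}.$$

Select each triple independently with probability $\min(1,\hat Mq_ue^\beta)$. Add up, over the selected triples, the firing probabilities and the exceptional weights. The mean of this sum is at most
$$C\sum_uq_u\sum_n\hat M^{8/5}\Big(e^{-\hat M^{1/3}}+e^{7\hat M^{3/5}-\hat M/5}\Big)=o(1).$$
For a critical level of $v$, no assigned triple is selected with probability at most $e^{-M/3}$. The sum of these bounds over the levels is $o(1)$.

We can therefore fix a selection with two properties:

- The event $\mathcal F$ that some selected triple fires has probability $o(1)$.
- Apart from targets of total weight $o(1)$, each $v\in W$ has a selected assigned triple for every critical level, and is exceptional for none of them.

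By uniform integrability,
$$\sum_vq_vP^v(\mathcal F)=\mathbb E\big[|U|\mathbf 1_{\mathcal F}\big]\to0.\tag{E6}$$

### 6. Comparison with the bridge

Fix such a $v$, and one such triple for each critical level $k$. We have $r/b_u\ge\hat M/(2n)$ and $b_v/b_u-1\le5M^{3/5}/(2k)$, so $b_v-b_u=o(r)$. Also $G(u,v)\ge g\ge b_u-r$. Hence $v\in Q$, and
$$k^*:=tg_Q/b_v^2\in[k-1,\lambda_v].$$

Work under $P^v$, with the coupling (C4). Put $w_a=\sqrt tf_v(a)$. The excess $\sqrt{(w_a+\zeta_a)^2+15r/4}-(w_a+\zeta_a)$ is at most
$$\min\Big\{\frac{\zeta_a^2+4r}{2w_a},\ 2\sqrt r+2|\zeta_a|\Big\}.$$
If $v\notin Q_a$, then $f_v(a)\ge r/(4b_u)$. For these $a$ we use the first bound, together with $\sum_ah_a\mathbb E\zeta_a^2\le5r/4$ from Eq. (C5). The other $a$ have total $h$-measure at most $1/j$ and satisfy $\mathbb E\zeta_a^2\le r/2$. For them we use the second bound, with $\sqrt r=b_u\sqrt{j/t}$.

The $h$-average of the excess thus has $L^4$ norm at most $Cb_v/\sqrt t$. It follows that
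$$\frac{\sqrt t-Y}{\sqrt{g_Q}}\ge\sqrt{k^*}+\frac{X_k-R_k}{2\sqrt{k^*}},\qquad X_k=-\frac{2\sqrt t}{b_v}\sum_ah_a\zeta_a,\qquad\|R_k\|_4\le C.$$
Since $z\le(z^2+k^*)/(2\sqrt{k^*})$, the triple fires if $k^*+X_k-R_k\ge z^2$. With probability $1-o(1)$, we have $R_k\le M^{1/3}$ on all critical levels. Hence
$$P\big(\exists\text{ critical }k:\ k^*+X_k>\beta+3M^{1/3}\big)\le P^v(\mathcal F)+o(1).\tag{E7}$$

The sets $Q$ for different levels need not be nested. However, they all contain $v$, so Eq. (C1) gives
$$\operatorname{Cov}(X_k,X_l)\le2\big[\min(k^*,l^*)-k^*l^*/\lambda_v\big],$$
with equality for $k=l$. The right side is the covariance of $\sqrt2B_v(k^*)$ and $\sqrt2B_v(l^*)$.

By Slepian's inequality, increasing the covariances of a centered Gaussian vector at fixed variances cannot increase the probability that some coordinate exceeds its threshold. Equation (E7) therefore remains true with $\ell(k^*)$ in place of $k^*+X_k$.

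Outside the resulting event, we bound $Z_v(-5)$ by grouping its terms according to $k=\lfloor K_{vu}\rfloor$:

- By Eq. (A2), a critical level contributes at most $C\exp(\Theta-M^{1/3})$.
- By Eq. (A1), any other level $k\ge k_N$ contributes at most $C\exp(\Theta-M^{3/5}/2)$.
- By Eqs. (A1) and (E1), the levels below $k_N$ together contribute at most $\delta'_N\exp(\Theta+2k_N)$.

Since $M\ge M_*\to\infty$ on all nonempty levels $k\ge k_N$, the total is $o(1)\,e^\Theta$. By Eq. (E6), $Z_v(-5)$ vanishes. This completes the proof of the theorem. ∎

## Appendix F: Sparse networks

*Sufficient conditions.* We return to the original network and take $W$ to be the set of relevant nodes. Put $\lambda_*=t/\tau_{\max}$ and $\gamma=\max_{v\in W}\pi_v\tau_v$. Equations (B2) and (B3) give $1/5\le\gamma\le2t_{\rm rlx}$. We show that $\max_{v\in W}Z_v^+\to0$ if
$$\lambda_*\gg\gamma\log(2+t_{\rm rlx}).\tag{F1}$$

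Fix $v\in W$ and put $x_u=\Gamma(u,v)_+/\tau_v$ for $u\in W$ with $u\prec v$. Then $K_{vu}=\lambda_vx_u+o(1)$ and $J_{vu}=\lambda_ux_u+o(1)$. These nodes have $\pi_u\ge1/(5\tau_v)$, so Eq. (B2) gives $\sum_ux_u^2\le Ct_{\rm rlx}$.

By the Cauchy–Schwarz inequality, the terms with $K_{vu}\le1$ contribute at most
$$o(1)+C\sum_uq_u\lambda_ux_u\le o(1)+C\sqrt{t_{\rm rlx}}\,e^{-\lambda_*/4}.$$

There are at most $Ct_{\rm rlx}\lambda_v^2$ other terms. For them we use $\tau_{vu}+\tau_{uv}\ge1/\pi_v$ and $\tau_{vu}-\tau_{uv}=\bar\tau_v-\bar\tau_u$. These give
$$j:=\lambda_v-K_{vu}=t\tau_{vu}/\tau_v^2\ge\lambda_v/(2\gamma)-o(1).$$
Each such term is at most $\exp(-j+j^{3/5})\le Ce^{-\lambda_v/(4\gamma)}$. Their sum is at most $Ct_{\rm rlx}\gamma^2e^{-\lambda_*/(8\gamma)}$. Both contributions tend to zero under Eq. (F1).

Oliveira and Peres [19, Theorem 1] proved that $\max_{u,v}\tau_{vu}\le CE\sqrt{t_{\rm rlx}}/\min_v\deg(v)$. For bounded mean degree, the bound $t\ge cN\log N$ then gives $\lambda_*\ge c\log N/\sqrt{t_{\rm rlx}}$. With $\gamma\le2t_{\rm rlx}$, this proves case (a). For bounded degrees we also have $\gamma\le C\sqrt{t_{\rm rlx}}$, which proves case (b).

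*Optimality.* Take a cubic expander on $n$ nodes as a base. Let $l\sim A\sqrt{\log n/\log\log n}$ be even, and let $n_0=\lceil\exp(D\log n/l)\rceil$. We choose the constant $D$ large, and then $A$ large in terms of $D$. To each of $n_0$ base nodes, attach a path of $l$ links that ends in a *head*, which is a cubic expander on $l$ nodes. Then $N\sim n$ and the maximum degree is four.

Let $f$ have mean zero on the base. By expansion, the sum of $f^2$ over the base is at most $C\sum_{\text{links}}(\nabla f)^2$. For a node $x$ of the appendage at $w$,
$$f(x)^2\le2f(w)^2+Cl\sum_{\text{appendage}}(\nabla f)^2.$$
Summing over $x$ gives $t_{\rm rlx}=O(l^2)=O(\log N/\log\log N)$.

Effective resistances $R_{xy}$ within an expander are bounded. The commute time identity gives
$$\frac{\bar\tau_v}{2E}=\sum_x\pi_xR_{vx}-\frac12\sum_{x,y}\pi_x\pi_yR_{xy}.$$
Hence $\tau_v=2E(i+O(1))$, where $i=0$ on the base, $i=l$ in the heads, and $i$ is the position along the path otherwise. For large $D$, a window sequence therefore has $t\sim2ED\log n$, and the base has negligible weight.

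Put $q_0=e^{-t/(2El)}$ and $\theta=t/(2El^2)\sim(2D/A^2)\log l$. For large $A$, each factor $e^{O(\theta)}$ below lies between $l^{-0.1}$ and $l^{0.1}$. Head nodes have weight $q_0e^{O(\theta)}$. The path node at position $i$ has weight at most $q_0e^{-\theta(l-i)+O(\theta)}$. So the heads carry all but a negligible part of the weight.

For $u\prec v$ in the same head, $\tau_{vu}=O(E)$, and hence $\lambda_v-K_{vu}=O(\theta)$. Let $W$ be any set with $q(W^c)\to0$. A positive fraction of the weight is then carried by nodes $v\in W$ whose predecessors in $W$ within the same head have weight at least $l^{0.9}q_0/4$. For these nodes, $Z_v^-\ge l^{0.7}/4\to\infty$. Condition (iii) fails, and so does the product law. ∎

## References

[1] B. F. Maier and D. Brockmann, "Cover time for random walks on arbitrary complex networks," Phys. Rev. E **96**, 042307 (2017); arXiv:1706.02356.

[2] M. Chupeau, O. Bénichou, and R. Voituriez, "Cover times of random searches," Nat. Phys. **11**, 844 (2015).

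[3] J.-Q. Dong, W.-H. Han, Y. Wang, X.-S. Chen, and L. Huang, "Universal cover-time distribution of heterogeneous random walks," Phys. Rev. E **107**, 024128 (2023).

[4] J. Ding, J. R. Lee, and Y. Peres, "Cover times, blanket times, and majorizing measures," Ann. Math. **175**, 1409 (2012).

[5] A. Zhai, "Exponential concentration of cover times," Electron. J. Probab. **23** (2018); arXiv:1407.7617.

[6] D. Belius, "Gumbel fluctuations for cover times in the discrete torus," Probab. Theory Relat. Fields **157**, 635 (2013).

[7] L. Hartung and A. Klippel, "Second-order cover time of random regular graphs," arXiv:2610.26363.

[8] A. Prata, Ph.D. thesis, IMPA (2012).

[9] N. Berestycki, J. Hermon, and L. Teyssier, "On the universality of fluctuations for the cover time," arXiv:2202.02255.

[10] A.-S. Sznitman, "Vacant set of random interlacements and percolation," Ann. Math. **171**, 2039 (2010).

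[11] J. Hermon and P. Sousi, "Covering a graph with independent walks," arXiv:2104.00665.

[12] A. D. Barbour, L. Holst, and S. Janson, *Poisson Approximation* (Oxford University Press, 1992).

[13] R. Lyons, R. Pemantle, and Y. Peres, "Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes," Ann. Probab. **23**, 1125 (1995).

[14] N. Berestycki, "An elementary approach to Gaussian multiplicative chaos," Electron. Commun. Probab. **22** (2017).

[15] T. Lupu and W. Werner, "The random pseudo-metric on a graph defined via the zero-set of the Gaussian free field on its metric graph," Probab. Theory Relat. Fields **171**, 775 (2018).

[16] N. Eisenbaum, H. Kaspi, M. B. Marcus, J. Rosen, and Z. Shi, "A Ray–Knight theorem for symmetric Markov processes," Ann. Probab. **28**, 1781 (2000).

[17] D. Aldous and J. A. Fill, *Reversible Markov Chains and Random Walks on Graphs*, unfinished monograph (2002).

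[18] D. Aldous and M. Brown, "Inequalities for rare events in time-reversible Markov chains I," in *Stochastic Inequalities*, IMS Lecture Notes **22**, 1 (1992).

[19] R. I. Oliveira and Y. Peres, "Random walks on graphs: new bounds on hitting, meeting, coalescing and returning," arXiv:1807.06858.
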